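\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sHom}{\mathcal{H}om}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Smoothing normal crossing Fano varieties.]{A short proof of the
smoothing theorem for normal crossing Fano varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D15, 14D06, 14J45.}
\keywords{Fano varieties, normal crossings, smoothings}

\begin{abstract}
We give a short proof of Tziolas' smoothing theorem for a normal crossing Fano
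variety $X$ over an algebraically closed field of characteristic zero. If $T^1_X$
is globally generated then $X$ has a smoothing, and a smoothing with smooth total
space exists exactly when $T^1_X$ is the trivial line bundle on the singular locus.
The proof uses no logarithmic geometry. It applies the classical
Akizuki--Kodaira--Nakano theorem to two short exact sequences.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the smoothing problem for a Fano variety $X$ with
normal crossing singularities, over an algebraically closed field of characteristic
zero. A smoothing of $X$ is a flat projective family $f\colon\cX\to\Delta$ over the
spectrum of a discrete valuation ring, with closed fiber $X$ and smooth generic
fiber. If there is one with $\cX$ smooth, then $X$ is called totally smoothable.
Both properties are governed by the sheaf $T^1_X$, which is a line bundle on the
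singular locus $D$ of $X$.

Friedman~\cite{Fr83} introduced the condition $T^1_X\cong\Oh_D$, called
$d$-semistability, which is necessary for total smoothability. Kawamata and
Namikawa~\cite{KawNa94} brought logarithmic deformations to the problem, and
Kachi~\cite{Kac07} treated del Pezzo surfaces. In arbitrary dimension
Tziolas~\cite[Theorem 1.1]{Tz15} proved that a normal crossing Fano variety is
totally smoothable if and only if it is $d$-semistable. He also proved that it is
smoothable if $T^1_X$ is globally generated and either $H^1(T^1_X)=0$ or $X$ has at
worst double points.

Tziolas' proof constructs three long resolutions of \v{C}ech type by \'etale
descent. It then uses the smoothing criterion of~\cite{Tz10} and, in the
$d$-semistable case, the existence and the deformation theory of logarithmic
structures. Two other approaches are known to us. Shentu~\cite{Sh20} reproved and
generalized the $d$-semistable case, using logarithmic deformations and K.~Kato's
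decomposition of the logarithmic de Rham complex in positive characteristic.
Felten, Filip and Ruddat~\cite[Theorem 1.1]{FFR21} smoothed projective normal
crossing varieties with globally generated $T^1_X$ without any cohomological
hypothesis. They assume instead that there is an anticanonical divisor transverse to
the strata, and their proof rests on a Hodge--de Rham degeneration theorem for
incoherent logarithmic structures.

The proof given here needs none of these tools, and it treats all the cases of
Tziolas' theorem at once. It has three steps.

In section 3 we consider the chain $X=X_0\supset X_1\supset\cdots$ in which each
term is the singular locus of the preceding one. Functions and vector fields both
restrict surjectively from $X_i$ to $X_{i+1}$. The kernels are the direct images of
$\Oh_Y(-B)$ and $T_Y(-B)$, where $Y$ is the normalization of $X_i$ and $B$ is the
preimage of $X_{i+1}$. The variety $Y$ is smooth, and $-K_Y-B$ is ample by
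adjunction.

In section 4 we apply the ordinary Akizuki--Kodaira--Nakano theorem to these
kernels. This gives $H^2(T_X)=0$, and also $H^1(T^1_X)=0$ whenever $T^1_X$ is
globally generated. The Hilbert scheme is then smooth at $[X]$. This includes the
$d$-semistable case, which is why logarithmic deformations are not needed.

In section 5 we take a curve through $[X]$ in the Hilbert scheme with a general
tangent direction, and check by the Jacobian criterion that it gives a smoothing.
The outcome is the following statement.

\begin{theorem}\label{main}
Let $X$ be a normal crossing Fano variety over an algebraically closed field of
characteristic zero, with singular locus $D$.
\begin{enumerate}
\item If $T^1_X$ is globally generated, then $X$ is smoothable.
\item $X$ is totally smoothable if and only if $T^1_X\cong\Oh_D$.
\end{enumerate}
\end{theorem}

Each of the three hypotheses of~\cite[Theorem 1.1]{Tz15} implies that $T^1_X$ is
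globally generated, so that theorem is contained in this one. The components of $X$
are not assumed to be smooth.

The main simplification is the use of the sequence~\eqref{seqT} for vector fields,
which we have not seen in earlier work on this problem. The other ingredients have
precedents. The vanishing of $H^2(T_X)$ was first proved in~\cite{Tz15}, with the
same chain $X_i$ but through a resolution of $\Omega_X$ modulo torsion. Our vanishing
statement for line bundles is a special case of a much deeper theorem of
Fujino~\cite[Theorem 1.14]{Fn14}. The passage from the two vanishings to a smoothing
is the normal crossing case of~\cite[Theorem 12.5]{Tz10}. The idea of choosing a
section of $T^1_X$ transverse to the strata is taken from~\cite{FFR21}. None of these
results is assumed below. The classical facts that we do assume are collected in
section 2.

Section 6 contains two examples. The second one shows that global generation of
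$T^1_X$ is not necessary for smoothability, a point left open in~\cite{Tz15}.

\section{Terminology-Notation.}

We work over an algebraically closed field $k$ of characteristic zero. Varieties are
reduced, but may be reducible or disconnected. We write
$T_Z=\sHom(\Omega_Z,\Oh_Z)$ for the sheaf of derivations of a variety $Z$.

A variety $X$ has \emph{normal crossings} if its completed local ring at every closed
point $P$ has the form $k[[x_0,\dots,x_n]]/(x_0\cdots x_r)$, with $0\le r\le n$
depending on $P$. By~\cite[Corollary 2.6]{Art69}, $(X,P)$ then has a common \'etale
neighborhood with the origin of
\[
\{x_0\cdots x_r=0\}\subset\mathbb{A}^{n+1}.
\]
We call this hypersurface the \emph{local model}, and put
$\partial_a=\partial/\partial x_a$. Such an $X$ is \emph{Fano} if it is projective
and $\omega_X^{-1}$ is ample. The partial derivatives of $x_0\cdots x_r$ generate the
ideal of the reduced singular locus $D$. Hence
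$T^1_X=\mathcal{E}xt^1(\Omega_X,\Oh_X)$ is a line bundle on $D$.

If $\nu\colon\tilde Z\to Z$ is the normalization of a normal crossing variety and $C$
is the reduced preimage of its singular locus, then $C$ is the conductor, and the
adjunction formula~\cite[5.7]{Ko13} reads
\[
\nu^*\omega_Z\cong\omega_{\tilde Z}(C).
\]

A \emph{deformation} of $X$ is a flat morphism of finite type
$f\colon\cX\to\Delta=\operatorname{Spec}R$ with closed fiber $X$. Here $R\supset k$
is a discrete valuation ring with residue field $k$ and uniformizer $t$. As usual,
smoothness of the total space $\cX$ means that it is regular. The reduction of $f$
modulo $t^2$ defines a section $s_f\in H^0(T^1_X)$, with the following standard
description (see~\cite{Ser06}). By flatness, at a closed point $P\in D$ we can write
\[
\hat\Oh_{\cX,P}\cong k[[x_0,\dots,x_n,t]]/(F),\qquad F=x_0\cdots x_r+t\,g(x,t),
\]
where the $x_a$ lift the coordinates of the local model. In a trivialization of
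$T^1_X$ over $\hat\Oh_{D,P}$, the section $s_f$ is the class of $g(x,0)$.

Besides these facts and Bertini's theorem, we use two results.

\begin{theorem}[Akizuki--Kodaira--Nakano~\cite{AN54},~\cite{EV92}]\label{AKN}
If $A$ is an ample line bundle on a smooth projective variety $Y$ of pure dimension
$d$, then $H^q(Y,\Omega^p_Y\otimes A)=0$ for $p+q>d$.
\end{theorem}

\begin{theorem}[Grothendieck, see~{\cite[Theorem 1.1]{Ha10}}]\label{hilb}
Let $X\subset\PP^m$ be a closed subscheme which is a local complete intersection,
with normal bundle $N$. The tangent space of the Hilbert scheme at $[X]$ is $H^0(N)$.
If $H^1(N)=0$, the Hilbert scheme is smooth at $[X]$.
\end{theorem}

\section{Strata.}

In this section we compare a normal crossing variety $X$ with its iterated singular
loci.

\begin{definition}
Put $X_0=X$, and let $X_{i+1}$ be the reduced singular locus of $X_i$. Thus $X_1=D$,
and $X_i$ is empty for $i>\dim X$. Let $\pi_i\colon Y_i\to X_i$ be the normalization,
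and let $B_i\subset Y_i$ be the reduced preimage of $X_{i+1}$.
\end{definition}

These constructions commute with \'etale base change, as do the sheaves of
derivations. So local statements about them may be checked in the local model. There,
for $I\subset\{0,\dots,r\}$, put
\[
V_I=\{x_a=0\text{ for all }a\in I\},\qquad
m_I=\prod_{a\le r,\ a\notin I}x_a .
\]
Then $X_i$ is the union of the linear spaces $V_I$ with $|I|=i+1$, and $Y_i$ is their
disjoint union. On $V_I$ the divisor $B_i$ has equation $m_I=0$. In particular $Y_i$
is smooth, $B_i$ is a normal crossing divisor, and $\pi_i$ is unramified. Note that
$m_I$ vanishes on $V_J$ whenever $J\not\subset I$.

\begin{theorem}\label{strata}
Let $X$ be a normal crossing variety and let $i\ge0$.
\begin{enumerate}
\item Restriction to $X_{i+1}$ gives exact sequences
\begin{gather}
0\to(\pi_i)_*\Oh_{Y_i}(-B_i)\to\Oh_{X_i}\to\Oh_{X_{i+1}}\to0,\label{seqO}\\
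0\to(\pi_i)_*\bigl(T_{Y_i}\otimes\Oh_{Y_i}(-B_i)\bigr)\to T_{X_i}\to
T_{X_{i+1}}\to0.\label{seqT}
\end{gather}
\item If $X$ is Fano, then $-K_{Y_i}-B_i$ is ample.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) is well known for simple normal crossings; see~\cite{Fj14}. Our argument for
it iterates the one used for double points in~\cite{Tz15}. The next lemma is a special
case of the description of the derivations of a Stanley--Reisner ring
in~\cite{BS95}.
\end{remark}

\begin{lemma}\label{fields}
In the local model, for every $i$, the sheaf $T_{X_i}$ is generated by the
restrictions of the vector fields $x_a\partial_a$ $(a\le r)$ and $\partial_b$
$(b>r)$.
\end{lemma}

\begin{proof}
These fields preserve the ideal of every $V_I$, and hence the ideal of $X_i$.
Conversely, let $\theta$ be a derivation of the coordinate ring of $X_i$. It is
determined by its values on the coordinates, so it is enough to show that
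$\theta(x_a)\in(x_a)$ for $a\le r$.

Let $|I|=i+1$ and $a\in I$. Then $x_am_I=0$ on $X_i$. Applying $\theta$ and
restricting to $V_I$ gives $m_I\theta(x_a)=0$ on $V_I$, so $\theta(x_a)$ vanishes on
$V_I$. These $V_I$ cover $X_i\cap\{x_a=0\}$. This scheme is reduced, since it is
defined by squarefree monomials. Hence $\theta(x_a)\in(x_a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strata}]
(1) Let $\mathcal{I}\subset\Oh_{X_i}$ be the ideal of $X_{i+1}$. Pullback of functions
embeds $\mathcal{I}$ in $(\pi_i)_*\Oh_{Y_i}(-B_i)$. In the local model the latter
sheaf is generated by the sections that equal $m_I$ on one component $V_I$ and zero
on the others. Such a section is the pullback of the function $m_I\in\mathcal{I}$.
This proves~\eqref{seqO}.

By Lemma~\ref{fields}, applied to $i$ and to $i+1$, derivations of $\Oh_{X_i}$
preserve $\mathcal{I}$, and the resulting map $T_{X_i}\to T_{X_{i+1}}$ is surjective.
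Its kernel is the sheaf of derivations with values in $\mathcal{I}$, namely
\[
\sHom\bigl(\Omega_{X_i},(\pi_i)_*\Oh_{Y_i}(-B_i)\bigr)
=(\pi_i)_*\sHom\bigl(\pi_i^*\Omega_{X_i},\Oh_{Y_i}(-B_i)\bigr).
\]
Since $\pi_i$ is unramified and birational, $\pi_i^*\Omega_{X_i}\to\Omega_{Y_i}$ is
surjective with torsion kernel. A map to a line bundle kills torsion, so on the right
we may replace $\pi_i^*\Omega_{X_i}$ by $\Omega_{Y_i}$. This proves~\eqref{seqT}.

(2) For $i=0$ this is the adjunction formula. Suppose that it holds for $i$. Then
$\omega_{B_i}=\omega_{Y_i}(B_i)|_{B_i}$ has ample inverse, so $B_i$ is itself a
normal crossing Fano variety. Let $\tilde B$ be its normalization and $C\subset\tilde
B$ the conductor. By the case $i=0$, the divisor $-K_{\tilde B}-C$ is ample.

Each component of $\tilde B$ maps onto a component of $X_{i+1}$, so the map
$\tilde B\to X_{i+1}$ lifts to a finite map $\rho\colon\tilde B\to Y_{i+1}$. In the
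local model $\tilde B$ is the disjoint union of the $V_{I\cup\{a\}}$ over all pairs
$(I,a)$ with $|I|=i+1$ and $a\in\{0,\dots,r\}\setminus I$. On each of them $\rho$ is
the identity and $C$ has equation $m_{I\cup\{a\}}=0$. So $\rho$ is \'etale and
surjective, and $C=\rho^*B_{i+1}$. Therefore
$\rho^*(-K_{Y_{i+1}}-B_{i+1})=-K_{\tilde B}-C$, and $-K_{Y_{i+1}}-B_{i+1}$ is ample.
\end{proof}

\section{Obstructions}

All the vanishing that we need is contained in one statement.

\begin{theorem}\label{vanishing}
Let $X$ be a normal crossing Fano variety, let $i\ge0$, and let $L$ be a globally
generated line bundle on $X_i$. Then
\[
H^q(X_i,L)=0\quad\text{for }q\ge1,\qquad
H^q(X_i,T_{X_i})=0\quad\text{for }q\ge2 .
\]
\end{theorem}

\begin{corollary}\label{normal}
Let $X\subset\PP^m$ be a normal crossing Fano variety, in any projective embedding,
with normal bundle $N$. If $T^1_X$ is globally generated, then $H^1(N)=0$ and the
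natural map $H^0(N)\to H^0(T^1_X)$ is surjective.
\end{corollary}

\begin{proof}
Theorem~\ref{vanishing} with $i=0$ gives $H^1(\Oh_X(1))=H^2(\Oh_X)=H^2(T_X)=0$. With
$i=1$ it gives $H^1(T^1_X)=0$. The Euler sequence now shows that
$H^1(T_{\PP^m}|_X)=0$. Dualizing the conormal sequence of the reduced local complete
intersection $X$ gives exact sequences
\[
0\to T_X\to T_{\PP^m}|_X\to N'\to0,\qquad 0\to N'\to N\to T^1_X\to0 .
\]
The first shows that $H^1(N')=0$. Both claims then follow from the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Let $Y$ be a connected component of $Y_i$, of dimension $d$, and put $B=B_i|_Y$. The
line bundle $A=\Oh_Y(-K_Y-B)$ is ample by Theorem~\ref{strata}, and hence so is
$A\otimes\pi_i^*L$. If $d\ge1$, we have
\[
\pi_i^*L\otimes\Oh_Y(-B)\cong\Omega_Y^{d}\otimes(A\otimes\pi_i^*L),\qquad
T_Y\otimes\Oh_Y(-B)\cong\Omega_Y^{d-1}\otimes A .
\]
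By Theorem~\ref{AKN}, the first sheaf has no cohomology in degrees $q\ge1$ and the
second has none in degrees $q\ge2$. For $d=0$ this holds trivially.

Since $\pi_i$ is finite, the sequence~\eqref{seqO} tensored with $L$ and the
sequence~\eqref{seqT} give
\begin{align*}
H^q(X_i,L)&\cong H^q(X_{i+1},L|_{X_{i+1}})&&\text{for }q\ge1,\\
H^q(X_i,T_{X_i})&\cong H^q(X_{i+1},T_{X_{i+1}})&&\text{for }q\ge2 .
\end{align*}
As $X_i$ is empty for large $i$, the theorem follows by descending induction.
\end{proof}

\section{Smoothings of Fanos}

It remains to recognize a smoothing from its first order term. Let $X$ be a normal
crossing variety. Its singular locus $D$ is the disjoint union of the smooth varieties
$S_i=X_i\setminus X_{i+1}$, $i\ge1$. Call a section $s\in H^0(T^1_X)$
\emph{transverse} if, for every $i\ge1$, the restriction $s|_{S_i}$ has nonzero
differential at each of its zeros. A section without zeros is transverse.

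\begin{proposition}\label{local}
Let $f\colon\cX\to\Delta$ be a deformation of a normal crossing variety $X$.
\begin{enumerate}
\item $\cX$ is regular at a closed point $P\in D$ if and only if $s_f(P)\ne0$.
\item If $f$ is proper and $s_f$ is transverse, then the generic fiber of $f$ is
smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P\in D$ be a closed point, and let $F=x_0\cdots x_r+tg$ be the equation of $\cX$
at $P$, as in section 2. Here $r\ge1$, so the linear part of $F$ is $g(0)t$. This
proves (1).

For (2), we claim that $t$ lies in the ideal
$J=(\partial_0F,\dots,\partial_nF)$ of $\hat\Oh_{\cX,P}$. If $g(0)\neq0$, then in this
ring
\[
x_0\partial_0F=x_0\cdots x_r+tx_0\partial_0g=t\,(x_0\partial_0g-g),
\]
and the last factor is a unit. Suppose that $g(0)=0$. The point $P$ lies on $S_r$,
which is given by $x_0=\dots=x_r=0$ and has coordinates $x_{r+1},\dots,x_n$. By
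transversality $\partial_bg$ is a unit for some $b>r$, and
$\partial_bF=t\,\partial_bg$. The claim follows in both cases.

Near $P$, the closed set $\Sigma$ where $f$ is not smooth is defined by the $n$-th
Fitting ideal of $\Omega_{\cX/\Delta}$, whose completion at $P$ is $J$. By the claim
and faithful flatness of completion, $t$ vanishes on $\Sigma$ in a neighborhood of
$P$. Since $f$ is proper, every point of $\Sigma$ specializes to a closed point of
$\Sigma\cap X=D$. Hence $\Sigma$ is contained in the closed fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Suppose that $T^1_X$ is globally generated. By Bertini's theorem in characteristic
zero, applied on each of the finitely many smooth varieties $S_i$, a general section
of $T^1_X$ is transverse.

Let $s$ be any transverse section, and embed $X$ in $\PP^m$. By
Corollary~\ref{normal}, $s$ lifts to some $v\in H^0(N)$, and $H^1(N)=0$. By
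Theorem~\ref{hilb}, $v$ is a tangent vector at a smooth point of the Hilbert scheme.
So there is a morphism from a smooth pointed curve $(\Gamma,0)$, with local parameter
$t$, to the Hilbert scheme which sends $0$ to $[X]$ and $\partial/\partial t$ to $v$.
Pull the universal family back to $\Delta=\operatorname{Spec}\Oh_{\Gamma,0}$. This
gives a projective deformation $f\colon\cX\to\Delta$ of $X$. Its reduction modulo
$t^2$ is the embedded first order deformation $v$, so $s_f=s$. By
Proposition~\ref{local}(2), $f$ is a smoothing.

(2) If $T^1_X\cong\Oh_D$, carry out this construction with a section $s$ that has no
zeros. Then $\cX$ is regular at the closed points of $D$ by
Proposition~\ref{local}(1). It is regular at the other closed points of $X$ because
$f$ is smooth there. Every point of $\cX$ specializes to a closed point of $X$, so
$\cX$ is regular.

Conversely, let $f$ be any deformation of $X$ with regular total space. By
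Proposition~\ref{local}(1), $s_f$ is a section without zeros of the line bundle
$T^1_X$ on $D$. Hence $T^1_X\cong\Oh_D$.
\end{proof}

\begin{remark}
The proof produces the smoothing over an algebraic curve and inside any given
projective embedding of $X$. No formal deformation has to be algebraized.
\end{remark}

\section{Examples.}

The first example illustrates the objects in the proof. The second shows that the
converse of Theorem~\ref{main}(1) is false.

\begin{example}
Let $X=\{z_0\cdots z_r=0\}\subset\PP^{n+1}$, with $n\ge2$ and $1\le r\le n$; compare
the introduction of~\cite{FFR21}. For $i\le r$, each component of $Y_i$ is a
$\PP^{n-i}$ on which $B_i$ consists of $r-i$ hyperplanes. So $-K_{Y_i}-B_i$ has degree
$n+1-r>0$, independently of $i$. The line bundle $T^1_X=\Oh_D(r+1)$ is globally
generated and not trivial. Thus $X$ is smoothable but not totally smoothable.
\end{example}

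\begin{example}
Let $S$ be the blow up of $\PP^2$ at a point, $E$ the exceptional curve and $H$ the
pullback of a line. Let
\[
p\colon M=\operatorname{Proj}\operatorname{Sym}
\bigl(\Oh_S(-E)\oplus\Oh_S\oplus\Oh_S\bigr)\to S,
\]
with tautological class $\xi$. The three summands give fiber coordinates $x,y,z$,
which are sections of $\xi+p^*E$, $\xi$ and $\xi$. Put $X=\{xy=0\}\subset M$. Since
$K_M=-3\xi+p^*(K_S-E)$, we have $-K_X=(\xi-p^*K_S)|_X$. This is ample, because
$-K_S=3H-E$ and $-K_S-E=3H-2E$ are ample. So $X$ is a normal crossing Fano threefold.

Its singular locus is $D=\{x=y=0\}\cong S$, on which $z$ trivializes $\xi$. Hence
$T^1_X=\Oh_M(X)|_D\cong\Oh_S(E)$, which is not globally generated. Let
$e\in H^0(\Oh_S(E))$ define $E$, and consider the family $xy+tez^2=0$ in
$M\times\Delta$. Its section $s_f$ is $e$, which is transverse because $E$ is smooth.
By Proposition~\ref{local}, this family is a smoothing of $X$.
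\end{example}

\begin{thebibliography}{KawNa94}
\bibitem[AN54]{AN54} Y. Akizuki, S. Nakano, \textit{Note on Kodaira--Spencer's proof
of Lefschetz theorems}, Proc. Japan Acad. 30, 1954, 266--272.
\bibitem[Art69]{Art69} M. Artin, \textit{Algebraic approximation of structures over
complete local rings}, Publ. Math. IHES 36, 1969, 23--58.
\bibitem[BS95]{BS95} P. Brumatti, A. Simis, \textit{The module of derivations of a
Stanley--Reisner ring}, Proc. Amer. Math. Soc. 123, 1995, 1309--1318.
\bibitem[EV92]{EV92} H. Esnault, E. Viehweg, \textit{Lectures on Vanishing Theorems},
Birkh\"auser, 1992.
\bibitem[FFR21]{FFR21} S. Felten, M. Filip, H. Ruddat, \textit{Smoothing toroidal
crossing spaces}, Forum Math. Pi 9, 2021, e7; arXiv:1908.11235.
\bibitem[Fr83]{Fr83} R. Friedman, \textit{Global smoothings of varieties with normal
crossings}, Ann. of Math. 118, 1983, 75--114.
\bibitem[Fn14]{Fn14} O. Fujino, \textit{Fundamental theorems for semi log canonical
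pairs}, Algebr. Geom. 1, 2014, 194--228; arXiv:1202.5365.
\bibitem[Fj14]{Fj14} K. Fujita, \textit{Simple normal crossing Fano varieties and log
Fano manifolds}, Nagoya Math. J. 214, 2014, 95--123; arXiv:1206.1994.
\bibitem[Ha10]{Ha10} R. Hartshorne, \textit{Deformation Theory}, Graduate Texts in
Mathematics 257, Springer, 2010.
\bibitem[Kac07]{Kac07} Y. Kachi, \textit{Global smoothings of degenerate del Pezzo
surfaces with normal crossings}, J. Algebra 307, 2007, 249--253.
\bibitem[KawNa94]{KawNa94} Y. Kawamata, Y. Namikawa, \textit{Logarithmic deformations
of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties},
Invent. Math. 118, 1994, 395--409.
\bibitem[Ko13]{Ko13} J. Koll\'ar, \textit{Singularities of the Minimal Model Program},
Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.
\bibitem[Ser06]{Ser06} E. Sernesi, \textit{Deformations of Algebraic Schemes},
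Springer, 2006.
\bibitem[Sh20]{Sh20} J. Shentu, \textit{Smoothing of semistable Fano varieties},
Osaka J. Math. 57, 2020, 617--645; arXiv:1606.00549.
\bibitem[Tz10]{Tz10} N. Tziolas, \textit{Smoothings of schemes with nonisolated
singularities}, Michigan Math. J. 59, 2010, 25--84.
\bibitem[Tz15]{Tz15} N. Tziolas, \textit{Smoothings of Fano varieties with normal
crossing singularities}, Proc. Edinb. Math. Soc. 58, 2015, 787--806; arXiv:1005.0531.
\end{thebibliography}

\end{document}
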